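\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\A{{\mathsf A}}
\def\B{{\mathsf B}}
\def\K{{\mathsf K}}
\def\ta{\tilde a}
\def\tL{\tilde L}
\def\tU{\tilde U}
\def\tl{\tilde\lambda}
\def\tp{\tilde\phi}
\def\la{\langle}
\def\ra{\rangle}
\def\div{\operatorname{div}}

\title[Coefficient identification with final data]{A short proof of Lipschitz stability for coefficient identification with final data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R30, 35K20.}
\keywords{inverse problem, stability estimate, parabolic equation, final data}

\begin{document}

\begin{abstract}
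We give a short proof of Triki's Lipschitz stability estimate for the diffusion coefficient of a parabolic equation, given one final state at a large time. The proof compares a single well-chosen function of the two elliptic operators, using Parseval's identity. It needs no hypothesis on the distribution of the eigenvalues and no knowledge of the coefficient on the boundary. We also show that the hypothesis on the initial state in the arXiv version of the theorem is too weak for data that change sign. We prove the estimate under the non-orthogonality condition that the original argument actually uses.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded connected open set with $C^3$ boundary $\Gamma$ and outward unit normal $\nu$, and let $d_\Omega$ be the distance to $\Gamma$. Fix $a_+>1$, and put
\[
\K=\big\{a\in W^{1,\infty}(\Omega):\ 1\le a\le a_+,\ \ |\partial_i a|\le a_+ \text{ for } 1\le i\le n\big\}.
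\]
For $a\in\K$ and $u_0\in L^2(\Omega)$, let $u$ solve
\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
u_t-\div(a\nabla u)=0 & \text{in } \Omega\times\,]0,+\infty[,\\
u=0 & \text{on } \Gamma\times\,]0,+\infty[,\\
u(\cdot,0)=u_0 & \text{in } \Omega.
\end{array}
\right.
\end{equation}
The inverse problem is to recover $a$ from $u(\cdot,T)$ at one time $T$, the initial state $u_0$ being known.

A problem of this kind was solved in dimension one by Isakov \cite{Is91}, and the higher-dimensional question is among those listed by Alessandrini \cite{A20}. For the system \eqref{heat}, Lipschitz stability at large times is due to Triki \cite{Tr}. Later works concern other experiments. Jin, Lu, Quan and Zhou \cite{JLQZ} obtain H\"older stability in the presence of a source, and Huo, Jin and Zhou \cite{HJZ} do so for source-free subdiffusion, without boundary values of the coefficient. Lin and Lin \cite{LL} obtain Lipschitz stability at any given time from an exponentially growing Dirichlet input. The last two papers rely on contour integrals of resolvents and need no separation of eigenvalues, but their theorems do not cover \eqref{heat}.

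We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of the real space $L^2(\Omega)$, and also $\|\cdot\|$ for the operator norm. Let $L=-\div(a\nabla\cdot)$ with Dirichlet condition, so that $u(\cdot,T)=e^{-TL}u_0$. Let $\lambda_1<\lambda_2\le\cdots$ be its eigenvalues and $(\phi_k)$ an orthonormal basis of eigenfunctions, with $\phi_1>0$. A tilde marks the same objects for a second coefficient $\ta$, with the same $u_0$. The Dirichlet eigenvalues of $-\Delta$ are denoted by $\lambda_k^\Omega$.

The estimate of \cite[Theorem 1.1]{Tr} is
\begin{equation}\label{triki}
\|a-\ta\|\le Ce^{a_+\lambda_1^\Omega T}\|u(\cdot,T)-\tilde u(\cdot,T)\|_{H^2(\Omega)},\qquad T>T_0.
\end{equation}
It is stated on the subclass $\A_0\subset\K$ of coefficients that satisfy $\|a\|_{C^1(\overline\Omega)}\le a_+$, have prescribed values on $\Gamma$, and whose distinct eigenvalues obey a gap condition $\hat\lambda_{k+1}-\hat\lambda_k\ge\delta\hat\lambda_k^{-\gamma}$ for all $k$. We prove it on all of $\K$, with the better exponent $\min(\lambda_1,\tl_1)$ announced in \cite{Tr}.

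\begin{theorem}\label{main}
Let $a,\ta\in\K$ be labelled so that $\lambda_1\le\tl_1$. Let $m>0$, and let $u_0\in L^2(\Omega)\setminus\{0\}$ satisfy $|\la u_0,\phi_1\ra|\ge m\|u_0\|$. There are $T_0>0$ and $C>0$, depending only on $\Omega$, $a_+$ and $m$, such that
\begin{equation}\label{stab}
\|a-\ta\|\le \frac{C}{\|u_0\|}\,e^{\lambda_1T}\|u(\cdot,T)-\tilde u(\cdot,T)\|_{H^2(\Omega)}\qquad\text{for all }T\ge T_0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\B$ be any subset of $\K$, for instance $\A_0$. Let $c_\pm>0$ be constants such that $c_-d_\Omega\le\phi_1\le c_+d_\Omega$ for all $a\in\B$ (they exist by Lemma~\ref{ground}). Assume one of the following:
\begin{itemize}
\item[(i)] $\int_\Omega u_0d_\Omega\,dx\ne0$, and $u_0$ does not change sign;
\item[(ii)] $c_-\int_\Omega u_0^+d_\Omega\,dx>c_+\int_\Omega u_0^-d_\Omega\,dx$, or the same holds for $-u_0$;
\item[(iii)] $\inf_{a\in\B}|\la u_0,\phi_1\ra|>0$.
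\end{itemize}
Then \eqref{triki} holds for all $a,\ta\in\B$, with $C$ and $T_0$ depending only on $\Omega$, $a_+$, $\B$ and $u_0$.
\end{corollary}

In the arXiv version of \cite{Tr}, the only assumption on the initial state is $\int_\Omega u_0d_\Omega\,dx\neq0$. It serves there, in the proof of Theorem~3.2, only to deduce (iii), and that deduction is not valid for every $u_0$ that changes sign. We do not prove the statement in this literal form, because it is false unless $\A_0$ has at most one element, in which case it says nothing.

\begin{proposition}\label{false}
For any two distinct $a,\ta\in\K$, there is $u_0\in L^2(\Omega)$ with $\int_\Omega u_0d_\Omega\,dx>0$ such that the right-hand side of \eqref{triki} tends to $0$ as $T\to+\infty$.
\end{proposition}

\begin{remark}\label{rem}
According to \cite[Section 1.1]{LL}, the journal version of \cite{Tr}, which we have not consulted, assumes instead a dominance condition between the weighted positive and negative parts of $u_0$. Condition (ii) is of this type, and (iii) covers any condition that bounds the first Fourier coefficient of $u_0$ from below. Moreover, for a given pair $a\ne\ta$ the hypothesis of Theorem~\ref{main} is necessary: \eqref{stab} fails if $\la u_0,\phi_1\ra=0$ for every labelling with $\lambda_1\le\tl_1$.
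\end{remark}

As in \cite{Tr}, we read the equation at time $T$ as a transport equation for $a-\ta$, and use that the first mode dominates. The difficulty is the unmeasured term $\partial_t(u-\tilde u)(\cdot,T)$. In \cite{Tr} it is handled by perturbing every eigenvalue and every spectral projection, and by a separate estimate of $\lambda_1-\tl_1$ from the boundary values. We replace all of this by one observation. For a suitable number $\sigma$, the function $(s-\sigma)e^{-Ts}$ takes the same value at $\lambda_1$ and at $\tl_1$. It is then almost flat on the union of the two spectra, so that $(\partial_t+\sigma)(u-\tilde u)(\cdot,T)$ is negligible. The two tools we use are known. One is the Hilbert--Schmidt bound of Birman and Solomyak \cite{BS}, in its elementary form with two eigenbases \cite[Section 4]{GPS}. The other is the energy identity of Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW}, a variant of which appears in \cite{Tr}. We prove both.

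Section~\ref{prelim} contains these two tools, and Section~\ref{proof} the proofs of the results above. Appendix~\ref{App} derives the elliptic facts we need from textbook theorems. No result of \cite{Tr} is used.

\section{Preliminary results}\label{prelim}

In this section and in the appendix, constants depend only on $\Omega$ and $a_+$. We fix $a,\ta\in\K$ and set $b=a-\ta$.

\begin{proposition}\label{compare}
Let $g$ be a bounded real function on the spectra of $L$ and $\tL$, and let $\varepsilon>0$ be such that $|g(\lambda_j)-g(\tl_k)|\le\varepsilon|\lambda_j^{-2}-\tl_k^{-2}|$ for all $j,k$. Then
\[
\|g(L)-g(\tL)\|\le C\varepsilon\|b\|.
\]
\end{proposition}

\begin{proof}
Put $G=g(L)-g(\tL)$ and $D=L^{-1}-\tL^{-1}$. For $f,\tilde f\in L^2(\Omega)$, let $y=L^{-1}f$ and $\tilde y=\tL^{-1}\tilde f$. Then
\[
\la Df,\tilde f\ra=\la y,\tL\tilde y\ra-\la Ly,\tilde y\ra=-\int_\Omega b\,\nabla y\cdot\nabla\tilde y\,dx\le\|b\|\,\|\nabla y\|_{L^4}\|\nabla\tilde y\|_{L^4}.
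\]
Hence $\|D\|\le C\|b\|$, by \eqref{H2} and the embedding $H^2\subset W^{1,4}$. By self-adjointness,
\begin{align*}
G_{jk}&:=\la G\phi_j,\tp_k\ra=\big(g(\lambda_j)-g(\tl_k)\big)\la\phi_j,\tp_k\ra,\\
D_{jk}&:=\la D\phi_j,\tp_k\ra=\big(\lambda_j^{-1}-\tl_k^{-1}\big)\la\phi_j,\tp_k\ra,
\end{align*}
so that $|G_{jk}|\le\varepsilon(\lambda_j^{-1}+\tl_k^{-1})|D_{jk}|$. By Parseval's identity, the sum of $D_{jk}^2$ over either index is at most $\|D\|^2$. Therefore
\[
\|G\|^2\le\sum_{j,k}G_{jk}^2\le2\varepsilon^2\|D\|^2\Big(\sum_j\lambda_j^{-2}+\sum_k\tl_k^{-2}\Big),
\]
and the two series are bounded by \eqref{weyl}.
\end{proof}

\begin{proposition}\label{energy}
Let $\zeta=b/a$. For every $U\in H^2(\Omega)\cap H^1_0(\Omega)$,
\[
\int_\Omega\zeta^2\big(a|\nabla U|^2+U\,LU\big)\,dx=-2\int_\Omega\zeta U\div(b\nabla U)\,dx.
\]
\end{proposition}

\begin{proof}
Integrate the pointwise identity
\[
2b\nabla U\cdot\nabla(\zeta U)=a\zeta^2|\nabla U|^2+a\nabla U\cdot\nabla(\zeta^2U)
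\]
over $\Omega$. Then integrate by parts, using that $\zeta U$ and $\zeta^2U$ belong to $H^1_0(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By linearity we may assume $\|u_0\|=1$. Constants $c,C>0$ may now also depend on $m$. Let $T\ge1$, and set
\[
U=e^{\lambda_1T}u(\cdot,T),\qquad\tU=e^{\lambda_1T}\tilde u(\cdot,T).
\]
With $\theta$ as in Lemma~\ref{ground}, every eigenvalue of $L$ or $\tL$ other than $\lambda_1$ and $\tl_1$ is at least $\lambda_1+\theta$. If $s=\lambda_1+x$ with $x\ge\theta/2$, then $c\le s\le Cx$, because $\lambda_1\le a_+\lambda_1^\Omega$. Since $y^3(1+y)e^{-y}$ is bounded for $y\ge0$, it follows that
\begin{equation}\label{decay}
s^3(1+Tx)e^{-Tx}\le\frac CT\qquad\text{for } s=\lambda_1+x,\ \ x\ge\frac\theta2.
\end{equation}

We first estimate the unmeasured time derivative.

\begin{proposition}\label{key}
For all $T\ge1$,
\[
\|LU-\tL\tU\|\le C\|U-\tU\|+\frac CT\|b\|.
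\]
\end{proposition}

\begin{proof}
Let $\omega=\tl_1-\lambda_1\ge0$. Put $\tau=\omega/(e^{T\omega}-1)$, or $\tau=0$ if $\omega=0$, so that $0\le\tau\le1/T$. For $s=\lambda_1+x$ with $x\ge0$, define
\[
g(s)=(x+\tau)e^{-Tx}.
\]
The number $\tau$ is chosen so that $g(\lambda_1)=g(\tl_1)$. We also have $0\le g\le2/T$ and $|g'(s)|\le(1+Tx)e^{-Tx}$. We claim that if $s\le t$ belong to the union of the two spectra, then
\begin{equation}\label{flat}
|g(s)-g(t)|\le\frac CT\,(s^{-2}-t^{-2}).
\end{equation}
There are three cases.
\begin{itemize}
\item If $t<\lambda_1+\theta$, then $s,t\in\{\lambda_1,\tl_1\}$, and the left-hand side is zero.
\item If $s\ge\lambda_1+\theta/2$, then $|g'(\xi)|\le CT^{-1}\xi^{-3}$ on $[s,t]$ by \eqref{decay}, and we integrate.
\item Otherwise $s^{-2}-t^{-2}\ge(\lambda_1+\theta/2)^{-2}-(\lambda_1+\theta)^{-2}\ge c$, while the left-hand side is at most $2/T$.
\end{itemize}
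This proves \eqref{flat}, and Proposition~\ref{compare} gives $\|g(L)-g(\tL)\|\le C\|b\|/T$. Finally, $g(L)u_0=(L-\lambda_1+\tau)U$ and $g(\tL)u_0=(\tL-\lambda_1+\tau)\tU$, so
\[
LU-\tL\tU=(\lambda_1-\tau)(U-\tU)+\big(g(L)-g(\tL)\big)u_0.\qedhere
\]
\end{proof}

Next we invert the transport operator.

\begin{proposition}\label{transport}
There is $T_1\ge1$, depending only on $\Omega$, $a_+$ and $m$, such that $\|b\|\le C\|\div(b\nabla U)\|$ for all $T\ge T_1$.
\end{proposition}

\begin{proof}
Write $U=\alpha\phi_1+r$ with $\alpha=\la u_0,\phi_1\ra$, so that $m\le|\alpha|\le1$. By \eqref{C1} and \eqref{decay},
\[
\|r\|_{C^1(\overline\Omega)}+\|Lr\|_{L^\infty}\le C\|L^2r\|\le C\sup_{k\ge2}\lambda_k^2e^{-T(\lambda_k-\lambda_1)}\le\frac CT.
\]
Likewise $\|\phi_1\|_{C^1(\overline\Omega)}\le C$. Hence $\|U\|_{L^\infty}\le C$ and, by Lemma~\ref{ground},
\[
a|\nabla U|^2+U\,LU\ge m^2\big(|\nabla\phi_1|^2+\lambda_1^\Omega\phi_1^2\big)-\frac CT\ge c\qquad\text{in }\Omega
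\]
once $T$ is large enough. Since $|b|/a_+\le|\zeta|\le|b|$, Proposition~\ref{energy} yields $c\|b\|^2\le C\|b\|\,\|\div(b\nabla U)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have
\[
\div(b\nabla U)=\tL U-LU=\tL(U-\tU)-(LU-\tL\tU).
\]
For $T\ge T_1$, Propositions~\ref{transport} and~\ref{key} therefore give
\[
\|b\|\le C\|U-\tU\|_{H^2(\Omega)}+\frac CT\|b\|.
\]
For $T\ge T_0=\max(T_1,2C)$ the last term is absorbed, which proves \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly (i) implies (ii). Also (ii) implies (iii), because
\[
\la u_0,\phi_1\ra\ge c_-\int_\Omega u_0^+d_\Omega\,dx-c_+\int_\Omega u_0^-d_\Omega\,dx.
\]
Under (iii), Theorem~\ref{main} applies to every pair in $\B$ with the same $m$, and $\lambda_1\le a_+\lambda_1^\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{false}]
Let $E$ be the span of the eigenfunctions of $L$ and of $\tL$ whose eigenvalues are at most $a_+\lambda_1^\Omega$. It is a finite-dimensional subspace of $C^1(\overline\Omega)$. The function $d_\Omega$ is not differentiable at a point where it is maximal, since it decreases with slope one towards a nearest point of $\Gamma$. So $d_\Omega\notin E$, and its orthogonal projection $u_0$ onto $E^\perp$ satisfies $\int_\Omega u_0d_\Omega\,dx=\|u_0\|^2>0$. Both expansions of $u_0$ involve only eigenvalues at least $\mu$, for some $\mu>a_+\lambda_1^\Omega$. By \eqref{H2},
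\[
\|u(\cdot,T)\|_{H^2(\Omega)}\le Ce^{-\mu(T-1)}\|Le^{-L}u_0\|\qquad\text{for }T\ge1,
\]
and similarly for $\tilde u$. The proposition follows.
\end{proof}

The same decay bound, with some $\mu>\min(\lambda_1,\tl_1)$, proves the last assertion of Remark~\ref{rem}.

\appendix
\section{Standard elliptic facts}\label{App}

The min-max principle and Weyl's law $\lambda_k^\Omega\sim C k^{2/n}$ (see \cite[Chapter XIII]{RS}) give, for $a\in\K$ and $n\le3$,
\begin{equation}\label{weyl}
\lambda_k^\Omega\le\lambda_k\le a_+\lambda_k^\Omega,\qquad\sum_k\lambda_k^{-2}\le C.
\end{equation}

\begin{lemma}\label{reg}
For $a\in\K$, the domain of $L$ is $H^2(\Omega)\cap H^1_0(\Omega)$, and
\begin{align}
\|y\|_{H^2}&\le C\|Ly\|, && y\in D(L),\label{H2}\\
\|y\|_{W^{2,4}}+\|y\|_{C^1(\overline\Omega)}+\|Ly\|_{L^\infty}&\le C\|L^2y\|, && y\in D(L^2).\label{C1}
\end{align}
\end{lemma}

\begin{proof}
If $y\in H^1_0(\Omega)$ and $\Delta y\in L^p(\Omega)$ with $2\le p<\infty$, then $y\in W^{2,p}(\Omega)$ and $\|y\|_{W^{2,p}}\le C_p\|\Delta y\|_{L^p}$ \cite[Theorem 9.15 and Lemma 9.17]{GT}. We apply this to
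\[
-\Delta y=(Ly+\nabla a\cdot\nabla y)/a.
\]
With $p=2$ and the energy bound $\|\nabla y\|\le C\|Ly\|$, we get \eqref{H2}. If $y\in D(L^2)$, then \eqref{H2} and the embedding $H^2\subset W^{1,4}\cap L^\infty$ bound $\|Ly\|_{L^\infty}$ and $\|\nabla y\|_{L^4}$ by $C\|L^2y\|$. The case $p=4$ and the embedding $W^{2,4}\subset C^1(\overline\Omega)$ give \eqref{C1}.
\end{proof}

\begin{lemma}\label{ground}
There are $\theta,c_-,c_+>0$ such that, for all $a\in\K$,
\[
\lambda_2-\lambda_1\ge\theta,\qquad\phi_1^2+|\nabla\phi_1|^2\ge\theta,\qquad c_-d_\Omega\le\phi_1\le c_+d_\Omega\qquad\text{in }\overline\Omega.
\]
\end{lemma}

\begin{proof}
For each $a\in\K$, the eigenvalue $\lambda_1$ is simple and $\phi_1>0$ in $\Omega$ \cite[Theorem 8.38]{GT}. Also $\partial_\nu\phi_1<0$ on $\Gamma$ by Hopf's lemma. Its usual proof \cite[Lemma 3.4]{GT} applies here, with the weak maximum principle \cite[Theorem 8.1]{GT} for the comparison with the barrier, since $\nabla a$ is bounded and $\phi_1\in C^1(\overline\Omega)$.

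Uniformity follows from the compactness of $\K$ in $C(\overline\Omega)$. Each $\lambda_k$ is continuous on $\K$ by the min-max principle. The map $a\mapsto\phi_1$ is continuous from $\K$ to $C^1(\overline\Omega)$. Indeed, if $a_j\to a$, the corresponding first eigenfunctions are bounded in $W^{2,4}$ by \eqref{C1}, hence relatively compact in $C^1(\overline\Omega)$. Any limit is a nonnegative normalized solution in $H^1_0(\Omega)$ of $L\phi=\lambda_1\phi$, so it equals $\phi_1$.

Thus $\lambda_2-\lambda_1$ and $\phi_1^2+|\nabla\phi_1|^2$ are continuous positive functions on the compact set $\K\times\overline\Omega$. So is $\phi_1/d_\Omega$, extended by $-\partial_\nu\phi_1$ on $\Gamma$, because near $\Gamma$ it is the mean of $-\nu\cdot\nabla\phi_1$ along the normal segment to $\Gamma$. All three functions are therefore bounded above and below by positive constants.
\end{proof}

\end{document}
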